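\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator\val{val}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\newcommand\GL{\mathrm{GL}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\title{Newton strata in Levi subgroups beyond $P$-alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schremmer matched the Newton strata of a $(J,w,\sigma)$-alcove with those of an Iwahori double coset in a Levi subgroup. This requires the underlying Weyl group element to be $\sigma$-conjugate into the Levi subgroup. We remove that requirement, at the price of making the remaining alcove inequalities strict. The resulting correspondence covers all Newton strata on a face of the Newton poset, as well as the strata within an explicit distance of it that come from the Levi subgroup. It also yields a Hodge--Newton decomposition of affine Deligne--Lusztig varieties. Examples show that none of our strict inequalities can be replaced by a weak one.
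\end{abstract}

Fix a non-archimedean local field $F$ of any characteristic, with uniformizer $\varpi$ and residue field $\mathbb F_q$. Its completed maximal unramified extension $\breve F$ has ring of integers $\breve{\mathcal O}$, residue field $\Bbbk$, valuation $\val$ and Frobenius $\sigma$. Let $G$ be a connected reductive group over $F$. We use the same letter for an algebraic group and its $\breve F$-points. A $\sigma$-stable Iwahori subgroup $I\subset G$, an element $x$ of the extended affine Weyl group $\widetilde W$ and an element $b\in G$ give rise to the affine Deligne--Lusztig variety
\begin{align*}
X_x(b)=\{gI\in G/I\mid g^{-1}b\sigma(g)\in IxI\}.
\end{align*}
It is non-empty exactly when the $\sigma$-conjugacy class $[b]=[b]_G$ meets $IxI$. By Kottwitz \cite{Kot85,Kot97}, such a class is determined by its dominant Newton point $\nu_G(b)$ and its Kottwitz point $\kappa_G(b)$. We write $B(G)_S$ for the set of classes meeting a subset $S\subseteq G$, and $B(G)_x=B(G)_{IxI}$. The largest element of $B(G)_x$ is the generic class $[b_x]$.

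As usual, we take $G$ to be quasi-split, cf.\ \cite[Section~2]{GHN15}. We fix a maximal torus and a Borel subgroup $T\subseteq B$ over $F$, and a $\sigma$-fixed special origin in the apartment of $T$, so that $I$ belongs to the antidominant alcove at the origin. Then $\widetilde W=X_*(T)_{\Gamma_0}\rtimes W$, where $\Gamma_0$ is the inertia group. Elements of $\widetilde W$ are tacitly lifted to $G$. Translations are written $\varepsilon^\mu$, with $\varepsilon^\mu=\mu(\varpi)$ for split groups. Let $\Phi\supseteq\Phi^+\supseteq\Delta$ be the reduced root system whose affine roots are the functions $\alpha+k$ with $k\in\mathbb Z$. The fundamental weight and coweight of $\beta\in\Delta$ are $\omega_\beta$ and $\omega_\beta^\vee$. Each root group $U_\alpha$ is filtered by the fixers $U_{\alpha,k}$ of the half apartments $\alpha+k\geq0$.

Let $J=\sigma(J)\subseteq\Delta$. It defines opposite parabolic subgroups $P=MN\supseteq B$ and $\bar P=M\bar N$. Put $I_M=I\cap M$, and let $W^J$ be the set of minimal length representatives of $W/W_J$, so that $w^{-1}Iw\cap M=I_M$ for $w\in W^J$. In the terminology going back to \cite{GHKR10,GHN15}, $x$ is a \emph{normalized $(J,w,\sigma)$-alcove element} if $w\in W^J$ and
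\begin{enumerate}[(A)]
\item $\tilde x=w^{-1}x\sigma(w)$ lies in $\widetilde W_M$,
\item $U_{w\alpha}\cap xIx^{-1}\subseteq U_{w\alpha}\cap I$ for all $\alpha\in\Phi^+\setminus\Phi_J$.
\end{enumerate}
For such elements, Schremmer \cite[Theorem~2]{Sch24a} proved that $[b]_M\mapsto[b]_G$ is a bijection $B(M)_{\tilde x}\to B(G)_x$ which preserves Newton points.

For any $x$ and $J$, condition (B) can be arranged by a choice of $w$. The real restriction is (A), which forces \emph{all} Newton points in $B(G)_x$ to be congruent modulo $\mathbb Q\Phi_J^\vee$. By contrast, the Hodge--Newton decomposition in the affine Grassmannian \cite{Kot03} imposes such a congruence only on the class under consideration. We prove a result of this kind at Iwahori level, without condition (A).

All Iwahori subgroups below belong to alcoves in the apartment of $T$. For such a group $I'$, define $k_{I'}(\alpha)$ by $I'\cap U_\alpha=U_{\alpha,k_{I'}(\alpha)}$. For $\beta\in\Delta$, put
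\begin{align*}
\ell_\beta(I',I'')=\min\{k_{I''}(\alpha)-k_{I'}(\alpha)\mid\alpha\in\Phi,\ \langle\omega_\beta^\vee,\alpha\rangle>0\}.
\end{align*}

\begin{definition}
Let $x\in\widetilde W$ and $w\in W^J$. There is a unique factorization $x=w\tilde xv^{-1}$ with $\tilde x\in\widetilde W_M$ and $v\in W^J$. Let $J'\supseteq J$ be the smallest $\sigma$-stable subset of $\Delta$ with $v^{-1}\sigma(w)\in W_{J'}$, and put
\begin{align*}
I_1=w^{-1}Iw,\qquad I_2=w^{-1}xIx^{-1}w,\qquad \ell_\beta=\ell_\beta(I_1,I_2).
\end{align*}
We call $x$ \emph{$(J,w,\sigma)$-shrunken} if $\ell_\beta\geq0$ for all $\beta\in\Delta\setminus J$ and $\ell_\beta>0$ for all $\beta\in J'\setminus J$.
\end{definition}

Explicitly, if $x=w\varepsilon^\mu y^{-1}$ with $y\in W$, and $\Phi^+(\cdot)$ is the indicator function of $\Phi^+$, then
\begin{align}\label{eq:explicit}
k_{I_2}(\alpha)-k_{I_1}(\alpha)=\langle\mu,\alpha\rangle+\Phi^+(y\alpha)-\Phi^+(w\alpha).
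\end{align}
The inequalities $\ell_\beta\geq0$ restate (B), and $J'=J$ restates (A). So every normalized alcove element is $(J,w,\sigma)$-shrunken. The same holds for every element satisfying (B) with strict inclusions, whether or not (A) holds. In particular, an element of the shrunken Weyl chambers qualifies for every $J$, with a suitable $w$. Nothing is required along the roots of $M$.

The failure of (A) is measured by the set
\begin{align*}
R=\{m\in M\mid Nm\bar N\cap v^{-1}I\sigma(w)\neq\emptyset\}.
\end{align*}
It is a union of $I_M$-double cosets and does not depend on $\tilde x$. Let $R^{\max}\subseteq R$ be the subset on which $\val\det(\Ad(m)|\Lie N)$ is maximal. We will see that it is a non-empty finite union of double cosets. Finally, let $b\in M$, and let $\beta\in\Delta\setminus J$ have $\sigma$-orbit $o$. We put $\omega_o=\sum_{\gamma\in o}\omega_\gamma$ and define the \emph{depth}
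\begin{align*}
d_\beta(b)=\langle\nu_G(b_x)-\nu_M(b),\omega_o\rangle.
\end{align*}

\begin{theorem}\label{thm:main}
Let $x=w\tilde xv^{-1}$ be $(J,w,\sigma)$-shrunken.
\begin{enumerate}[(a)]
\item The assignment $[b]_M\mapsto[b]_G$ is a bijection
\begin{align*}
B(M)_{\tilde xR^{\max}}\rightarrow\{[b]\in B(G)_x\mid\nu_G(b)\equiv\nu_G(b_x)\pmod{\mathbb Q\Phi_J^\vee}\},
\end{align*}
and $\nu_M(b)=\nu_G(b)$ for all $[b]_M\in B(M)_{\tilde xR^{\max}}$.
\item Let $b\in M$ be such that $\nu_M(b)$ is dominant for $G$ and $d_\beta(b)<\ell_\beta$ for all $\beta\in J'\setminus J$. Then $[b]_G\in B(G)_x$ if and only if $[b]_M\in B(M)_{\tilde xR}$.
\item Let $b\in M$ be such that $0\leq2d_\beta(b)<\ell_\beta-1$ for all $\beta\in\Delta\setminus J$. Then
\begin{align*}
X_x(b)=\{gI\mid g\in m\bar Nw^{-1}I\text{ and }b\sigma(g)\in mN\tilde xv^{-1}I\text{ for some }m\in M\}.
\end{align*}
\end{enumerate}
\end{theorem}

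For an alcove element, we have $v=\sigma(w)$ and $R=R^{\max}=I_M$. Then the map in (a) is Schremmer's bijection, which we use in the proof to reduce to $J'=\Delta$. Part (c) becomes $X_x(b)=X^M_{\tilde x}(b)w^{-1}$, the Hodge--Newton decomposition of \cite{GHKR10,GHN15}.

For general $x$, one could hope for more: a single double coset in place of $\tilde xR^{\max}$, no strictness assumption, or no bound on the depth. Examples~\ref{ex:single}--\ref{ex:depth} disprove all three, and Example~\ref{ex:variety} shows that the bound in (c) is optimal for every depth. The bound in (b) is shown to be sharp only for $\ell_\beta\leq1$. We do not know whether it can be dropped when the $\ell_\beta$ are large in terms of $G$.

Beyond alcove elements, the closest earlier results are those of Schremmer \cite{Sch25a,Sch25b}, who compares affine Deligne--Lusztig varieties with intersections of opposite semi-infinite orbits and describes these by the double Bruhat graph. In our language this is the case $M=T$. In particular, \cite{Sch25b} determines all of $B(G)_x$ when the translation part of $x$ is $(2\operatorname{rk}(G)+14)$-regular. The paper \cite{Sch25a} also treats superparabolic elements, for which $\tilde x$ has length zero and $x$ is very regular in the other directions. For $J=\emptyset$, part (a) amounts to the known formula for the generic Newton point \cite{HN21,Sch22}. Non-emptiness criteria for arbitrary $x$, in terms of folded galleries and all Weyl conjugates of a parabolic subgroup, are given in \cite{GHKR10,MST20}.

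Our proof is based on the valuations of generalized principal minors. For $\beta\in\Delta$, let $P_\beta=M_\beta N_\beta$ and $\bar P_\beta=M_\beta\bar N_\beta$ be the parabolic subgroups over $\breve F$ defined by $\Delta\setminus\{\beta\}$. Let $f_\beta(g)$ be the determinant of the $\Lie\bar N_\beta$-block of $\Ad(g)$ on $\Lie\bar N_\beta\oplus\Lie P_\beta$. By the Bruhat decomposition, $f_\beta$ is non-zero exactly on $N_\beta M_\beta\bar N_\beta$. Let
\begin{align*}
\delta_\beta:G\rightarrow\mathbb Q\cup\{-\infty\}
\end{align*}
be the positive multiple of $-\val f_\beta$ with $\delta_\beta(\varepsilon^\mu)=\langle\mu,\omega_\beta\rangle$. It vanishes on $N_\beta$, on $\bar N_\beta$ and on all Iwahori subgroups. Moreover,
\begin{align*}
\delta_\beta(pg\bar p)=\delta_\beta(p)+\delta_\beta(g)+\delta_\beta(\bar p)\quad(p\in P_\beta,\ \bar p\in\bar P_\beta),\qquad\delta_{\sigma\beta}(\sigma(g))=\delta_\beta(g).
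\end{align*}
A finite value $\delta_\beta(g)$ is determined modulo $\mathbb Z$ by the image of $g$ in $X_*(T)_{\Gamma_0}/\mathbb Z\Phi^\vee$. For a $\sigma$-orbit $o\subseteq\Delta\setminus J$, the sum $\delta_o=\sum_{\beta\in o}\delta_\beta$ satisfies $\delta_o(m)=\langle\nu_M(m),\omega_o\rangle$ for $m\in M$. For a subset $S\subseteq G$, we write $\delta_\beta(S)$ for the supremum over $S$.

\begin{lemma}\label{lem:generic}
Let $g_1,g_2\in G$, and let $I'$ be an Iwahori subgroup.
\begin{enumerate}[(a)]
\item The function $i\mapsto\delta_\beta(g_1ig_2)$ has a finite maximum on $I'$. Any finitely many functions of this form attain their maxima at a common point.
\item We have $\delta_\beta(g_1T_0g_2)\geq\delta_\beta(g_1)+\delta_\beta(g_2)$, where $T_0=T\cap I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $I'=\mathcal I(\breve{\mathcal O})$ for a smooth affine group scheme $\mathcal I$ with irreducible special fibre. After scaling by a power of $\varpi$, the function $i\mapsto f_\beta(g_1ig_2)$ is regular on $\mathcal I$ with non-zero reduction. Hence the maximum is attained over a dense open subset of the special fibre. This gives (a).

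For (b), we may assume $g_1\in\bar N_\beta$ and $g_2\in N_\beta$. For a regular dominant cocharacter $\eta$ over $\breve F$, the expression $f_\beta(g_1\eta(Z)g_2\eta(Z)^{-1})$ is a polynomial in $Z$ with constant term $1$. So it has valuation $\leq0$ at some unit $Z\in\breve{\mathcal O}^\times$.
\end{proof}

The next proposition is the key estimate. Its case $\ell=1$ is a parabolic, group-theoretic counterpart of the description of Demazure products in \cite{HN21,Sch24b}. We will need the following inequality, valid for any $K\subseteq\Delta$ and $\alpha\in\Phi^+\setminus\Phi_K$:
\begin{align}\label{eq:superadditive}
k_{I''}(\alpha)-k_{I'}(\alpha)-1\geq\sum_{\beta\in\Delta\setminus K}(\ell_\beta(I',I'')-1)\langle\omega_\beta^\vee,\alpha\rangle.
\end{align}
Indeed, $k_{I'}(\alpha)=\lceil-\langle\xi,\alpha\rangle\rceil$ for $\xi$ in the open alcove of $I'$, so the left hand side is superadditive in $\alpha$. The inequality is clear if $\sum_{\beta\notin K}\langle\omega_\beta^\vee,\alpha\rangle=1$. Every other $\alpha$ is a sum of two roots in $\Phi^+\setminus\Phi_K$, because the nilradical of a complex parabolic subalgebra is generated in degree one.

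\begin{proposition}\label{prop:key}
Let $\beta\in\Delta$ and $\ell_\beta(I',I'')\geq\ell$ for an integer $\ell\geq1$.
\begin{enumerate}[(a)]
\item If $g\notin I'\bar P_\beta$, then $\delta_\beta(I''g)\geq\delta_\beta(I'g)+\ell$.
\item For $y\in W$, the sum $\delta_\beta(I''y)+\delta_\beta(y^{-1}I')$ is non-negative. If $y\notin W_{\Delta\setminus\{\beta\}}$, it is at least $\ell-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\delta=\delta_\beta$. Let $\bar U$ be the unipotent radical of the opposite Borel subgroup. Let $\rho$ be the retraction of the reduced building onto the apartment which is constant on $\bar U$-orbits; it does not increase distances \cite{BT72}. Fix $\xi$ in the open alcove of $I'$ and put
\begin{align*}
H(g)=\langle\rho(g^{-1}\xi)-\xi,\omega_\beta\rangle.
\end{align*}
Then $H$ is constant on each set $I'y\bar U$ with $y\in\widetilde W$. The Iwasawa decomposition of $M_\beta$ shows that $H(g\bar p)=H(g)+\delta(\bar p)$ for $\bar p\in\bar P_\beta$. We claim that for $y\in\widetilde W$ and $g\in G$,
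\begin{align}\label{eq:height}
H(g)\geq H(y)+\delta(y^{-1}g),\quad\text{with equality if and only if }g\in I'y\bar P_\beta.
\end{align}
The Iwahori decomposition gives $I'y\bar P_\beta=y(N_\beta\cap y^{-1}I'y)\bar P_\beta$, and equality holds on this set. For the rest, it suffices to consider $g=yn$ with $n\in N_\beta$. Put $\xi'=y^{-1}\xi$ and $\xi''=\rho(n^{-1}\xi')$. For large $t$, the point $\xi'+t\omega_\beta^\vee$ is fixed by $n$, so it is at least as close to $\xi''$ as to $\xi'$. Hence $\langle\xi''-\xi',\omega_\beta\rangle\geq0$, with equality only if $\xi''=\xi'$. In that case $n\bar u$ fixes $\xi'$ for some $\bar u\in\bar U$, so $yn\in I'y\bar U$. This proves \eqref{eq:height}.

Next we show that
\begin{align}\label{eq:base}
\delta(g)=\delta(I''g)\quad\Longrightarrow\quad g\in I'\bar P_\beta.
\end{align}
Choose $g'$ maximizing $H$ on the bounded set $I''g$, say $g'\in I'y\bar P_\beta$ with $y\in W$. Suppose that $y\omega_\beta^\vee\neq\omega_\beta^\vee$. These two vectors then lie in no common closed chamber, so some root $\alpha$ satisfies $\langle\omega_\beta^\vee,\alpha\rangle>0>\langle y\omega_\beta^\vee,\alpha\rangle$. Since $\ell\geq1$, there is $u\in U_{-\alpha}\cap I''$ with $u\notin I'$. As $y^{-1}uy\in N_\beta$, we get
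\begin{align*}
H(ug')\geq H(y)+\delta(y^{-1}ug')=H(y)+\delta(y^{-1}g')=H(g').
\end{align*}
By maximality, equality holds. So both $y^{-1}g'$ and $y^{-1}ug'$ lie in $(N_\beta\cap y^{-1}I'y)\bar P_\beta$. Comparing $N_\beta$-components gives $u\in I'$, a contradiction. Thus $g'\in I'\bar P_\beta$, and
\begin{align*}
H(g')=\delta(g')\leq\delta(g)\leq H(g)\leq H(g').
\end{align*}
Now \eqref{eq:base} follows from the equality case of \eqref{eq:height}.

We prove (a) for $\ell=1$. By the Iwahori decomposition, $\delta(I'g)=\delta(\bar ng)$ for some $\bar n\in I'\cap\bar N_\beta\subseteq I''$. Since $\bar ng\notin I'\bar P_\beta$, \eqref{eq:base} gives $\delta(I''g)>\delta(\bar ng)$, and the difference is an integer.

For $\ell\geq2$, let $I'''$ belong to the alcove containing $\xi-\omega_\beta^\vee$. Then $\ell_\beta(I',I''')=1$, and $\ell_\beta(I''',I'')\geq\ell-1$ by \eqref{eq:superadditive}. As $I'''\bar P_\beta\subseteq I'\bar P_\beta$, part (a) follows by induction.

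For (b), choose $i\in I''$ with $\delta(iy)=\delta(I''y)$. By \eqref{eq:base}, we have $iy=i'\bar p$ with $i'\in I'$ and $\bar p\in\bar P_\beta$. Then $\delta(y^{-1}i')=\delta(y^{-1}iy)-\delta(\bar p)=-\delta(I''y)$, which proves non-negativity. If $\ell\geq2$ and $y\notin W_{\Delta\setminus\{\beta\}}$, apply this to the pair $(I',I''')$ and apply (a) to the pair $(I''',I'')$.
\end{proof}

Since $I'\bar P=\bigcap_{\beta\notin J}I'\bar P_\beta$, we obtain two implications for $g\in G$:
\begin{align}
\delta_\beta(I''g)<\delta_\beta(g)+\ell_\beta(I',I'')\text{ for all }\beta\notin J&\quad\Longrightarrow\quad g\in I'\bar P=(I'\cap N)\bar P,\label{eq:left}\\
\delta_\beta(gI')<\delta_\beta(g)+\ell_\beta(I',I'')\text{ for all }\beta\notin J&\quad\Longrightarrow\quad g\in PI''=P(I''\cap\bar N).\label{eq:right}
\end{align}
The second is the first one applied to $g^{-1}$, the pair $(I'',I')$ and the opposite Borel subgroup.

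\begin{proof}[Proof of Theorem~\ref{thm:main}]
A class $[b]_M$ is determined by $\nu_M(b)$ and $[b]_G$. Indeed, these data determine $\kappa_M(b)$ up to a torsion element of the group generated by one simple coroot from each $\sigma$-orbit in $\Delta\setminus J$, and this group is free. We also use that every element of $M\bar N$ is $\sigma$-conjugate to its $M$-component \cite[Section~3.6]{Kot97}, and that every $\sigma$-conjugacy class meets the normalizer of $T$ \cite[Section~3]{He14}.

\emph{Step 1: Reduction to the case that all $\ell_\beta$ are positive.} In (c) this is part of the hypothesis. For (a) and (b), let $M'$ be the Levi subgroup defined by $J'$. Write $w=w'w''$ and $v=\sigma(w')v''$ with $w'\in W^{J'}$ and $w'',v''\in W_{J'}$. Then $x$ is a normalized $(J',w',\sigma)$-alcove element. By \cite[Theorem~2]{Sch24a}, we get a Newton point preserving bijection $B(M')_{x'}\to B(G)_x$, where $x'=w''\tilde xv''^{-1}$.

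The Iwahori subgroups attached to $(x',w'')$ are $I_1\cap M'$ and $I_2\cap M'$, so the numbers $\ell_\beta$ for $\beta\in J'\setminus J$ do not decrease. The sets $R$ and $R^{\max}$ are unchanged, by the Iwahori decomposition of $\sigma(w')^{-1}I\sigma(w')$ relative to $M'$. For $b$ as in (b), the conditions $[b]_G\in B(G)_x$ and $[b]_{M'}\in B(M')_{x'}$ are equivalent by the remark above. If either condition in (b) holds, then $\nu_G(b_x)-\nu_M(b)\in\mathbb Q\Phi_{J'}^\vee$, so the depths are unchanged too. We may thus replace $(G,x)$ by $(M',x')$.

From now on, $\beta$ ranges over $\Delta\setminus J$, its $\sigma$-orbit is $o$, and $\ell_\beta\geq1$. Put
\begin{align*}
C=w^{-1}xI\sigma(w),\qquad\lambda_\beta=\delta_\beta(C),\qquad\lambda_o=\sum_{\beta\in o}\lambda_\beta.
\end{align*}
Then $C=I_2g=g\sigma(I_1)$ for every $g\in C$, and $\tilde xR$ is the set of $M$-components of $C\cap NM\bar N$. The function $\val\det(\Ad(m)|\Lie N)$ is a positive linear combination of the $\delta_\beta(m)$. By Lemma~\ref{lem:generic}(a), we conclude that
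\begin{align*}
\tilde xR^{\max}=\{m\in\tilde xR\mid\delta_\beta(m)=\lambda_\beta\text{ for all }\beta\}\neq\emptyset.
\end{align*}
This set is bounded, since $C$ is bounded and $NM\bar N$ is the non-vanishing locus of $f=\prod_\beta f_\beta$. So $R^{\max}$ consists of finitely many double cosets.

\emph{Step 2: From $M$ to $G$.} Let $g=nm\bar n\in C$ with $\lambda_o-\delta_o(m)<\ell_\beta$ for all $\beta$. The numbers $\lambda_\beta-\delta_\beta(m)$ are non-negative, so each is at most its sum over $o$. Hence $n\in I_1$ by \eqref{eq:left}. It follows that $wm\bar n\sigma(w)^{-1}\in IxI$, and so $[m]_G\in B(G)_x$.

\emph{Step 3: The generic Newton point.} As in \cite{HN21}, we consider twisted powers of $IxI$. For $g_0\in G$, we claim that
\begin{align*}
\delta_\beta(g_0IxI\sigma(w))\leq\delta_\beta(g_0Iw)+\lambda_\beta.
\end{align*}
Given $i\in I$, choose $g\in C$ which maximizes $\delta_\beta(g_0iwg)$ and all $\delta_\gamma(g)$ for $\gamma\notin J$. Then $g=nm\bar n$ with $n\in I_1$ by Step~2. Thus $\delta_\beta(g_0iwg)=\delta_\beta(g_0iwn)+\lambda_\beta$, which proves the claim.

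Iterating the claim and its $\sigma$-translates, we find for $h\in IxI$ and $r\geq1$ that
\begin{align*}
\delta_\beta\bigl(g_0h\sigma(h)\cdots\sigma^{r-1}(h)I\sigma^r(w)\bigr)\leq\delta_\beta(g_0Iw)+\sum_{j=0}^{r-1}\lambda_{\sigma^{-j}\beta}.
\end{align*}
Choose $g_0$ such that $g_0h\sigma(g_0)^{-1}$ normalizes $T$ and has dominant Newton vector. For sufficiently divisible $r$, the left hand side equals $r\langle\nu_G(h),\omega_\beta\rangle+\delta_\beta(g_0Iw)$. Therefore $\langle\nu_G(h),\omega_o\rangle\leq\lambda_o$.

Now let $m\in\tilde xR^{\max}$. Then $[m]_G\in B(G)_x$ by Step~2, and
\begin{align*}
\lambda_o=\langle\nu_M(m),\omega_o\rangle\leq\langle\nu_G(m),\omega_o\rangle\leq\langle\nu_G(b_x),\omega_o\rangle\leq\lambda_o.
\end{align*}
So $\nu_G(m)-\nu_M(m)$ is a non-negative combination of the coroots of $J$. This gives $\langle\nu_M(m),\beta\rangle\geq\langle\nu_G(m),\beta\rangle\geq0$, whence $\nu_M(m)=\nu_G(m)$. Thus the map in (a) is well defined, preserves Newton points and is injective. We also see that
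\begin{align*}
d_\beta(b)=\lambda_o-\delta_o(b)\qquad\text{for all }b\in M.
\end{align*}
Hence Step~2 proves the ``if'' part of (b).

\emph{Step 4: From $G$ to $M$.} For $b\in M$, put
\begin{align*}
Y(b)=\{a\in G\mid ab\sigma(a)^{-1}\in C\}.
\end{align*}
The map $a\mapsto a^{-1}w^{-1}I$ sends $Y(b)$ onto $X_x(b)$. If $a=nm\bar n\in Y(b)$ with $n\in I_1\cap N$, then $ab\sigma(a)^{-1}\sigma(n)\in C$ has $M$-component $mb\sigma(m)^{-1}$. To finish (b), it therefore suffices to show that $X_x(b)$, if non-empty, meets $\bar Pw^{-1}I/I$.

Fix a central cocharacter $\eta$ of $M$, defined over $F$, with $\langle\eta,\beta\rangle>0$ for all $\beta$. The action $Z\cdot n=\eta(Z)n\eta(Z)^{-1}$ extends to a morphism $\mathbb A^1\times N\to N$ with $0\cdot n=1$. The degrees in $Z$ of the polynomials $f_\beta(g(Z\cdot n))$, for $g\in G$ and $n\in N$, have a common bound.

We may assume that $q$ exceeds this bound. Indeed, replace $F$ by an unramified extension whose degree is $1$ modulo the order of $\sigma$ on $\widetilde W$. This changes neither the action on $\widetilde W$ nor the set of double cosets in $I_M\tilde xR$, which meets the same classes as $\tilde xR$. By Deligne--Lusztig reduction to minimal length elements \cite{GH10,HN14,He14}, the Newton and Kottwitz points occurring in an Iwahori double coset of $G$ or $M$ are unchanged as well.

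Since $Y(b)\neq\emptyset$ and $G=I_1WP$, there are $a\in I_1W$, $m\in[b]_M$ and $n_0\in N$ with $an_0m\in C\sigma(a)$. This condition is preserved if $n_0m$ is multiplied on the right by an element of the Iwahori subgroup $I'=\sigma(a^{-1}I_1a)$. The set $an_0mI'=I_2an_0m$ meets $I_1\bar P$, by Lemma~\ref{lem:generic}(a) and \eqref{eq:left}. As $I'\subseteq(I'\cap N)\bar P$, we can change $n_0$ to achieve
\begin{align*}
an_0\in I_1\bar P,\qquad an_0mT_0\subseteq C\sigma(a).
\end{align*}

We now deform $n_0m$ to $n_0m\eta(Z)$ and $\sigma$-conjugate the result into $M$. Put $n_{j+1}=m\sigma(n_j)m^{-1}$ and
\begin{align*}
u_r=n_0\,(Z\cdot n_1)\,(Z^{1+q}\cdot n_2)\cdots(Z^{1+q+\dots+q^{r-1}}\cdot n_r)\in N(\breve F[Z]).
\end{align*}
With $\sigma(Z)=Z^q$, we have
\begin{align}\label{eq:recursion}
u_{r+1}\,m\eta(Z)=n_0m\eta(Z)\,\sigma(u_r).
\end{align}
The polynomial $f_\beta(au_r)$ arises from
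\begin{align*}
f_\beta\bigl(an_0(Z_0\cdot n_1)(Z_0Z_1\cdot n_2)\cdots(Z_0\cdots Z_{r-1}\cdot n_r)\bigr)
\end{align*}
by substituting $Z_j=Z^{q^j}$. The latter has degree less than $q$ in each variable, and setting $Z_{r-1}=0$ lowers $r$ by one. Consequently,
\begin{align}\label{eq:truncation}
f_\beta(au_r)\text{ is the part of }f_\beta(au_{r+1})\text{ of degree less than }q^r.
\end{align}

The sequence $(n_j)$ is bounded. To see this, we may $\sigma$-conjugate $m$ within $M$ into the normalizer of $T$. Since $\nu_M(m)$ is dominant, a power of $n\mapsto m\sigma(n)m^{-1}$ then maps each $U_{\alpha,k}\subseteq N$ into itself. So all $n_j$ lie in a bounded subgroup of $N$ normalized by $T_0$. For each regular function $\psi$ on $N$, the polynomials $\psi(u_r)$ are therefore uniformly bounded on $\breve{\mathcal O}^\times$, and so are their coefficients. Hence the $u_r$ converge $Z$-adically to a point $u\in N(A)$, where $A=\breve{\mathcal O}[[Z]][1/\varpi]$.

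Let $\Bbbk'$ be an algebraic closure of $\Bbbk((t))$, and let $\breve F'$ be the complete unramified extension of $\breve F$ with residue field $\Bbbk'$. Sending $Z$ to the Teichm\"uller lift $[t]$ embeds $A$ into $\breve F'$, compatibly with $\sigma$. The valuation of a series in $\breve F'$ is the minimum of the valuations of its coefficients. We work over $\breve F'$ for a moment. Lemma~\ref{lem:generic} and Proposition~\ref{prop:key} hold there with the same proofs, and the $\lambda_\beta$ do not change.

We show by induction that $au_r\in I_1\bar P$, the case $r=0$ being known. By \eqref{eq:recursion}, we have $I_2au_{r+1}m\eta(Z)=C\sigma(au_r)$. If $au_r\in I_1\bar P$, this gives
\begin{align*}
\delta_\beta(I_2au_{r+1})+\delta_\beta(m)=\lambda_\beta+\delta_{\sigma^{-1}\beta}(au_r).
\end{align*}
By \eqref{eq:truncation}, we have $\delta_\beta(au_{r+1})\geq\delta_\beta(au_r)$ for all $\beta$. Summing over $o$, we get
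\begin{align*}
\sum_{\gamma\in o}\bigl(\delta_\gamma(I_2au_{r+1})-\delta_\gamma(au_{r+1})\bigr)\leq d_\beta(b)<\ell_\beta.
\end{align*}
All summands are non-negative, so \eqref{eq:left} yields $au_{r+1}\in I_1\bar P$.

Inside $NM\bar N$, the set $I_1\bar P$ is defined by the integrality of the coordinates of the $N$-component, for the integral model of $I_1\cap N$. These are conditions of the form $\val\psi\geq s\val f$, with $\psi\in\breve F[G]$ and $s\geq0$. By \eqref{eq:truncation}, $\val f(au)=\val f(au_r)$ for large $r$. Moreover, each coefficient of $\psi(au)$ is a coefficient of $\psi(au_r)$ for all large $r$. Thus $au\in I_1\bar P$.

In the limit, \eqref{eq:recursion} gives $au\in Y(m\eta(Z))$. The element $m\eta(Z)$ is $\sigma$-conjugate to $m$ by $\eta([t^{1/(q-1)}])\in M$. Hence $X_x(b)\cap\bar Pw^{-1}I/I$ has a $\Bbbk'$-point. This intersection is a union of locally closed subschemes of the affine flag variety which are of finite type over $\Bbbk$, or perfectly so in mixed characteristic \cite{Zhu17}. It therefore has a $\Bbbk$-point, and (b) is proved.

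\emph{Step 5: Surjectivity in (a).} Let $[b]\in B(G)_x$ have Newton point $\nu\equiv\nu_G(b_x)$ modulo $\mathbb Q\Phi_J^\vee$. It suffices to find a representative in $M$ with $M$-Newton point $\nu$. Such a representative has depth zero, so by (b) its class meets $\tilde xR^{\max}$.

Let $K\subseteq\Delta$ be the set of simple roots orthogonal to $\nu$, with Levi subgroup $M_K$. Then $[b]$ contains a basic element of $M_K$ with Newton point $\nu$ \cite[Section~6]{Kot85}. Let $\mu\in X_*(T)_{\Gamma_0}$ lift its Kottwitz point, and let $\mu'$ lift $\kappa_M(m)$ for some $m\in\tilde xR^{\max}$. Both lift $\kappa_G(x)$. So in the $\sigma$-coinvariants, $\mu-\mu'$ is an integral combination of simple coroots, one from each orbit. Since $\nu\equiv\nu_M(m)$, only orbits in $J\cup K$ occur. After changing $\mu$ by coroots of $K$, only orbits in $J$ occur.

Now $\nu$ differs from the $\sigma$-average of $\mu$ by an element of $\mathbb Q\Phi_J^\vee\cap\mathbb Q\Phi_K^\vee=\mathbb Q\Phi_{J\cap K}^\vee$. Hence the basic class of $M\cap M_K$ with Kottwitz point $\mu$ has Newton point $\nu$. It is contained in $[b]$, which proves (a).

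\emph{Step 6: Proof of (c).} Write $d_\beta=d_\beta(b)$. Both sides are empty unless $\kappa_G(b)=\kappa_G(x)$. So we may assume that the $d_\beta$ are integers, and then $\ell_\beta\geq2d_\beta+2$. Let $I_3$ be obtained by translating the alcove of $I_1$ by $-\sum_\beta(d_\beta+1)\omega_\beta^\vee$. By \eqref{eq:superadditive},
\begin{align*}
\ell_\beta(I_1,I_3)>d_\beta,\qquad\ell_\beta(I_3,I_2)>d_\beta.
\end{align*}
Moreover, $I_3\cap P\subseteq I_1$ and $I_3\cap\bar N\subseteq I_2$, so $I_3\subseteq I_1I_2$.

A point on the right hand side of (c) has a representative $g=m\bar n^{-1}w^{-1}$ with $b\sigma(g)\in mn^{-1}w^{-1}xI$, where $n\in N$ and $\bar n\in\bar N$. Then
\begin{align*}
n\,\bigl(m^{-1}b\sigma(m)\bigr)\,\sigma(\bar n)^{-1}\in C.
\end{align*}
As in Step~2, \eqref{eq:left} for $(I_3,I_2)$ gives $n\in I_3$, and \eqref{eq:right} for $(\sigma(I_1),\sigma(I_3))$ gives $\bar n\in I_3$. Hence $g^{-1}b\sigma(g)\in wI_1I_2w^{-1}xI=IxI$.

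Conversely, let $a\in Y(b)$. We first show that $a\in I_1\bar P\cap I_2P$. Suppose that $a\in iy\bar P$ with $i\in I_1$, or that $a\in iyP$ with $i\in I_2$, where $y\in W$. Put $g=ab\sigma(a)^{-1}\sigma(i)$ in the first case and $g=i^{-1}ab\sigma(a)^{-1}$ in the second. In both cases $g\in C$ and $\delta_o(y^{-1}g\sigma(y))=\delta_o(b)$. Since
\begin{align*}
C\supseteq(I_2y)\,T_0\,\bigl(y^{-1}g\sigma(y)\bigr)\,T_0\,\sigma(y^{-1}I_1),
\end{align*}
two applications of Lemma~\ref{lem:generic}(b) give
\begin{align*}
d_\beta\geq\sum_{\gamma\in o}\bigl(\delta_\gamma(I_2y)+\delta_\gamma(y^{-1}I_1)\bigr).
\end{align*}
As $d_\beta<\ell_\beta-1$ for all $\beta$, Proposition~\ref{prop:key}(b) forces $y\in W_J$, as desired.

Now the identities $I_2ab=C\sigma(a)$ and $b\sigma(a^{-1}I_1)=a^{-1}C$ yield
\begin{align*}
\sum_{\gamma\in o}\bigl(\delta_\gamma(I_2a)-\delta_\gamma(a)\bigr)=d_\beta=\sum_{\gamma\in o}\bigl(\delta_\gamma(a^{-1}I_1)-\delta_\gamma(a^{-1})\bigr).
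\end{align*}
By \eqref{eq:left} and \eqref{eq:right}, we get $a^{-1}\in\bar PI_3\cap PI_3=MI_3$. So $a^{-1}\in m(I_3\cap N)(I_3\cap\bar N)$ for some $m\in M$, and this set is contained in $m\bar NI_1\cap mNI_2$. Thus $a^{-1}w^{-1}I$ lies in the right hand side of (c).
\end{proof}

Since $R$ does not depend on $\tilde x$, the theorem implies an invariance under translations.

\begin{corollary}
Let $x$ be $(J,w,\sigma)$-shrunken, and let $\eta$ be a dominant cocharacter over $F$ which is central in $M$. Put $x'=\varepsilon^{w\eta}x$ and $b'=\eta(\varpi)b$. For $b$ as in Theorem~\ref{thm:main}(b), $X_x(b)$ is non-empty if and only if $X_{x'}(b')$ is. For $b$ as in Theorem~\ref{thm:main}(c), we have $X_x(b)=X_{x'}(b')$ inside $G/I$.
\end{corollary}
\begin{proof}
Passing from $x$ to $x'$ replaces $\tilde x$ by $\eta(\varpi)\tilde x$, preserves $v$, $J'$ and $R$, and does not decrease any $\ell_\beta$. By Theorem~\ref{thm:main}(a), the depths of $b'$ for $x'$ equal those of $b$ for $x$. Now apply (b) and (c).
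\end{proof}

We finish with the examples announced above. Let $G=\GL_n$, with $B$ lower triangular and $I$ upper triangular modulo $\varpi$. Then dominant means increasing, and the simple roots are $\beta_j=e_{j+1}-e_j$. Permutations are given in one-line notation, so that $y^{-1}cu$ has entries $c_{y(i),u(j)}$ for a matrix $c$ and $y,u\in W$. We write $E_{ij}$ for the matrix units and $D_S$ for the principal minor on an index set $S$.

We use two standard facts. The Newton slopes of a matrix over $F$ are the valuations of its eigenvalues. Moreover, if $g$ is integral and $\mu$ is increasing, then the $j$ smallest slopes of $\varepsilon^\mu g$ add up to at least $\mu_1+\dots+\mu_j$; when $\mu_j<\mu_{j+1}$, equality holds if and only if $D_{1\dots j}(g)$ is a unit.

\begin{example}[One double coset does not suffice]\label{ex:single}
Let $n=4$, $w=[3412]$ and $y=[2134]$. For $c\in I$, the matrix $y^{-1}cw$ has
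\begin{align*}
D_1=c_{23},\qquad D_{12}=c_{14}c_{23}-c_{13}c_{24},\qquad D_{123}\equiv\pm c_{11}(c_{23}c_{34}-c_{24}c_{33})\pmod\varpi.
\end{align*}
The valuations of these minors are generically $(0,0,0)$. They equal $(1,0,0)$ for $c=1+\varpi E_{23}+E_{13}+E_{24}$, and $(0,0,1)$ for $c=1+E_{23}+E_{14}+\varpi E_{24}$. They never equal $(1,0,1)$, since $D_1\equiv D_{123}\equiv0$ implies $c_{23}\equiv c_{24}\equiv0$.

Let $x=w\varepsilon^{(0,3,6,9)}y^{-1}$, so that all $\ell_\beta\geq2$ by \eqref{eq:explicit}. By Theorem~\ref{thm:main} for $J=\emptyset$, the generic Newton point is $(0,3,6,9)$. The points $(1,2,6,9)$ and $(0,3,7,8)$ occur in $B(G)_x$, but $(1,2,7,8)$ does not. For $M=\GL_2\times\GL_2$, the Newton points of any $I_M$-double coset form a product set. So no single double coset can replace $\tilde xR^{\max}$ in (a).
\end{example}

\begin{example}[Strictness is needed, even at a break point of $\nu_G(b_x)$]
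Let $n=6$, $M=\GL_2\times\GL_4$ and $x=u\varepsilon^\mu y^{-1}$, where
\begin{align*}
u=[623451],\qquad y=[145362],\qquad\mu=(0,1,1,2,3,4).
\end{align*}
For $w\in uW_J$ we have $\ell_{\beta_2}=0$, so (B) holds. The classes in $B(G)_x$ are those of the matrices $\varepsilon^\mu g$ with $g=y^{-1}cu$ and $c\in I$. Modulo $\varpi$ and up to units, the minors of $g$ are
\begin{align*}
D_{12}\equiv c_{12}c_{46},\quad D_{13}\equiv c_{13}c_{56},\quad D_{123}\equiv0,\quad D_{1234}\equiv c_{12}c_{56},\quad D_{12345}\equiv c_{12}.
\end{align*}
The trace of $\bigwedge^2(\varepsilon^\mu g)$ is $\varpi(D_{12}+D_{13})$ modulo $\varpi^2$. So $c=1+E_{13}+E_{56}$ and $c=1+E_{12}+E_{46}$ give Newton points $\nu'$ and $\nu''$ with
\begin{align*}
\nu'_1+\nu'_2=\nu''_1+\nu''_2=1,\qquad\nu'_6<4,\qquad\nu''_6=4,\quad\nu''_5<3.
\end{align*}
Hence the generic Newton point $\nu$ has $\nu_1+\nu_2=1$, and both classes lie in the target of (a). Since $D_{123}\equiv0$, we also have $\nu_3>1\geq\nu_2$.

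Now take any $w\in W^J$ and put $S=u^{-1}w\{1,2\}$. Up to a permutation, the first block of an element of $\tilde xR$ is the principal submatrix of some $\varepsilon^\mu g$ on $S$. The inverse of its second block is the principal submatrix of $g^{-1}\varepsilon^{-\mu}$ on the complement of $S$. If the first block has determinant of valuation $1$, then $S$ is $\{1,2\}$ or $\{1,3\}$, and $D_S$ is a unit.

Apply the slope criterion to the inverse transpose of the second block. The largest slope of that block is $4$ if and only if $c_{12}$ is a unit, and the two largest add up to $7$ if and only if $c_{12}c_{56}$ is a unit. Thus $\nu'$ does not occur for $S=\{1,2\}$, and $\nu''$ does not occur for $S=\{1,3\}$. The conclusion of (a) fails for every choice of $w$.
\end{example}

\begin{example}[The depth must be bounded]\label{ex:depth}
Let $w$ and $y$ be as in Example~\ref{ex:single}, $x=w\varepsilon^{(0,4,4,4)}y^{-1}$ and $M=\GL_1\times\GL_1\times\GL_2$. Then $\ell_{\beta_1}=3$ and $\ell_{\beta_2}=1$. For $c=1+\varpi^2E_{23}+\varpi E_{43}$, the matrix $xc$ has characteristic polynomial
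\begin{align*}
X^4-\varpi^2X^3-\varpi^5X^2-\varpi^{12}.
\end{align*}
So $B(G)_x$ contains the class of an element $b\in M$ with $\nu_M(b)=(2,3,\frac72,\frac72)$. Its depths are $d_{\beta_1}(b)=2<\ell_{\beta_1}$ and $d_{\beta_2}(b)=1=\ell_{\beta_2}$.

Suppose that $[b]_M$ meets $\tilde xR$. Then there is $c\in I$ such that $g=y^{-1}cw$ has $\val D_1=2$ and $\val D_{12}=1$, and the transpose of the lower right $2\times2$ block of $g^{-1}$ has slopes $(\frac12,\frac12)$. As $c_{23}\equiv0$, this block is triangular modulo $\varpi$, with diagonal entries $c_{13}$ and $c_{24}$ up to units. Its slopes are positive, so $c_{13}\equiv c_{24}\equiv0$. Together with $\val c_{23}=2$, this gives $\val D_{12}\geq2$, a contradiction. Hence (b) fails for $d_\beta(b)=\ell_\beta$.
\end{example}

\begin{example}[The bound in (c) is optimal]\label{ex:variety}
Let $n=2$, $J=\emptyset$, $w=[21]$ and $x=w\varepsilon^{(-d,d)}$ with $d\geq0$. Then $\ell_{\beta_1}=2d+1$, and $b=1$ has depth $d$. The element $g=1+\varpi^{-d}E_{21}$ satisfies both conditions on the right hand side of (c), with $m=\varepsilon^{(d,-d)}$. However, $g^{-1}\sigma(g)=1\notin IxI$.
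\end{example}

\end{document}
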